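\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\Xbar{{\bar X}}
\def\Qbar{\overline{\Q}}
\def\Fbar{\overline{\F}}
\def\Gal{{\rm Gal}}
\def\GL{{\rm GL}}
\def\PSL{{\rm PSL}}
\def\Fr{{\rm Fr}}
\def\rec{{\rm rec}}
\def\ab{{\rm ab}}
\def\cyc{{\rm cyc}}
\def\Kum{{\rm Kum}}
\def\calo{{\mathcal O}}
\def\Het{H_{\text{\rm\'et}}}

\title[Galois orbits over the maximal cyclotomic extension]{Galois orbits of cohomology classes over the maximal cyclotomic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper variety over a number field $k$, and let $K$ be the maximal cyclotomic extension of $k$. By a theorem of R\"ossler and Szamuely, for odd $i$ only finitely many classes in $\Het^i(\Xbar,\Q/\Z)$ are defined over $K$. We prove that a class of order $n$ has at least $c\,\varphi(n)/i^{\omega(n)}$ conjugates over $K$. This is optimal up to the constant $c>0$. The same bound holds in even degree if the order is taken modulo the classes defined over a fixed number field. We extend these results to larger fields, among them the maximal Kummer extension, and give an exact criterion for finiteness over solvable extensions.
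\end{abstract}

\maketitle

\section{Introduction}

An abelian variety over a number field $k$ has only finitely many torsion points over the field $k^\cyc$ generated by $k$ and all roots of unity. R\"ossler and Szamuely \cite{rs} recognized this theorem of Ribet \cite{ribet} as the degree 1 case of a property of \'etale cohomology. Throughout the paper $X$ is a smooth proper geometrically connected $k$-variety, $\Xbar$ is its base change to $\Qbar$, and $G_L:=\Gal(\Qbar|L)$ for $L\subset\Qbar$.

\begin{theo}[R\"ossler--Szamuely]\label{rs}
Let $K=k^\cyc$. If $i$ is odd, then $G_K$ fixes only finitely many elements of $\Het^i(\Xbar,\Q/\Z(j))$, for any $j$.
\end{theo}

Later work has enlarged the field. Murotani and Ozeki \cite{mo} treated many Kummer extensions. Lombardo and Szamuely \cite{ls} reached the field $k^\Kum$ generated by all roots of all elements of $k$. Steklov \cite{steklov} has a complementary result for Galois extensions whose abelian part has finite exponent.

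These theorems concern Galois orbits of length 1. Our first result bounds the length of every orbit. For a cohomology class $x$ we denote by $[K(x):K]$ the cardinality of its $G_K$-orbit. We write $\varphi$ for Euler's function, $\omega(n)$ for the number of primes dividing $n$, $b$ for the $i$-th Betti number of $X$, and $\tau$ for the order of the torsion subgroup of $H^{i+1}(X({\bf C}),\Z)$.

\begin{theo}\label{odd}
Let $K=k^\cyc$ and let $i$ be odd. There is a constant $c>0$ such that every class $x\in\Het^i(\Xbar,\Q/\Z(j))$ of order $n$ satisfies
\begin{equation}\label{bound}
[K(x):K]\ \geq\ c\,\frac{\varphi(n)}{i^{\,\omega(n)}}.
\end{equation}
The constant depends only on $k$, $i$, $b$, $\tau$ and the set of places of bad reduction of $X$.
\end{theo}

The bound is optimal up to the value of $c$, for every $k$ and $i$. Indeed, whenever all prime factors of $n$ are congruent to 1 modulo $4i$, the $i$-th power of the curve $y^2=x^3-x$ carries a class of order $n$ with $[K(x):K]\leq\varphi(n)/i^{\omega(n)}$ (Remarks \ref{sharp}). For $i=1$ we obtain a sharp form of Ribet's theorem: a torsion point of order $n$ has degree at least $c\,\varphi(n)$ over $k^\cyc$.

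\begin{cor}\label{degree}
In the situation of Theorem \ref{odd}, only finitely many classes have degree at most $d$ over $K$, for each $d$. As $L$ runs through the finite extensions of $K$, the order of $\Het^i(\Xbar,\Q/\Z(j))^{G_L}$ is $O([L:K]^{b+\varepsilon})$ for every $\varepsilon>0$.
\end{cor}

Here too the exponent $b$ cannot be lowered in general.

For torsion points of abelian varieties, degrees over $k$ itself have been much studied. Serre's theorem on homotheties (see \cite{wint}) gives a lower bound of order $n^{1-\varepsilon}$, and the best exponent for each abelian variety is found in \cite{llz}. Homotheties are of no use over $K$, since those coming from $G_K$ have square 1. The results of \cite{llz} rest on Faltings' semisimplicity theorem, whose analogue in higher degree is unknown.

Theorem \ref{rs} is false in even degree, because of cycle classes. We show that the failure is entirely due to classes defined over a single number field.

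\begin{theo}\label{even}
Let $K=k^\cyc$, let $i=2j>0$, and let $M$ be the $G_k$-module $\Het^{i}(\Xbar,\Q/\Z(j))$ or any of its quotients. There are a finite extension $F|k$ and a constant $c>0$ such that \eqref{bound} holds for every $x\in M$, with $n$ the order of $x$ in $M/M^{G_F}$.

In particular, $M^{G_K}=M^{G_{F_0}}$ for some number field $F_0$ with $k\subset F_0\subset K$.
\end{theo}

It is asked in (\cite{rs}, Remark 3.6), and again over $k^\Kum$ in \cite{ls}, whether the invariants become finite after dividing by cycle classes. A positive answer in general would imply the Tate conjecture, and we do not prove it. Theorem \ref{even} reduces the question to the same question over number fields. For $j=1$ the quotient is ${\rm Br}(\Xbar)$. Skorobogatov and Zarhin \cite{sz} proved that ${\rm Br}(\Xbar)^{G_F}$ is finite when $X$ is an abelian variety or a K3 surface. For these varieties, therefore, ${\rm Br}(\Xbar)^{G_K}$ is finite and \eqref{bound} holds for all Brauer classes of order $n$.

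We next enlarge the field.

\begin{theo}\label{big}
Let $k_0$ be a subfield of $k$ that contains no CM field, and let $k_0^\ab$ be its maximal abelian extension.

\noindent $a)$ Theorems \ref{odd} and \ref{even} hold for $K=kk_0^\ab$.

\noindent $b)$ Let $K$ be a Galois extension of $k^\Kum k_0^\ab$ whose group has finite exponent $e$. Then they hold for $K$ with $i^{\omega(n)}$ replaced by $C^{\omega(n)}$ for some constant $C$. For odd $i$, both $c$ and $C$ depend only on $e$ and the data listed in Theorem \ref{odd}.
\end{theo}

Corollary \ref{degree} and the finiteness statement for Brauer groups follow for these fields as well. The case $k_0=\Q$, $e=1$ is a quantitative form of the theorem of Lombardo and Szamuely. If $k$ has a real place we may take $K=k^\ab$; for abelian varieties, finiteness over $k^\ab$ was settled by Zarhin \cite{zarhin}. The condition on $k_0$ is necessary (Remarks \ref{sharp}).

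For finiteness alone we can give an exact criterion. A group \emph{satisfies a law} if some nontrivial word of a free group vanishes identically on it. Solvable groups of finite derived length satisfy a law, as do groups of finite exponent, and the property is stable under extensions. For an algebraic Hecke character $\psi$ we write $\psi_\ell$ for the associated $\ell$-adic character and $\bar\psi_\ell$ for its reduction (see Fact \ref{hecke}).

\begin{theo}\label{crit}
Let $K|k$ be a Galois extension containing $k^\cyc$ whose group satisfies a law. The following are equivalent.
\begin{enumerate}
\item For all finite $F|k$, all smooth proper geometrically connected $F$-varieties $X$ and all odd $i$, the group $\Het^i(\Xbar,\Q/\Z)^{G_{FK}}$ is finite.
\item The same holds when $X$ is restricted to CM abelian varieties.
\item For all finite $F|k$ and all algebraic Hecke characters $\psi$ of $F$ of odd weight, $\psi_\ell$ is nontrivial on $G_{FK}$ for every $\ell$, and $\bar\psi_\ell$ is nontrivial on $G_{FK}$ for almost every $\ell$.
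\end{enumerate}
\end{theo}

The closest earlier result is (\cite{ls}, Theorem 1.2), which reduces solvable extensions to their abelian subextensions; see also the work of Huryn discussed there.

The main difficulty in proving \eqref{bound} is to pass from classes of order $\ell$ to classes of order $\ell^m$ with no loss, for almost all $\ell$ and without semisimplicity. We do this in Section \ref{secorbit}, by combining the ramification bound of Fontaine and Abrashkin with a first order perturbation of Frobenius eigenvalues.

\section{Preliminaries on Galois representations}

All our fields $K$ contain the roots of unity, so Tate twists do not change $G_K$-orbits. We therefore fix $i>0$ and put
$$
j:=\lfloor i/2\rfloor,\qquad w:=i-2j\in\{0,1\},\qquad V_\ell:=\Het^i(\Xbar,\Q_\ell(j)).
$$
Let $\bar V_\ell$ be the semisimplification of $T\otimes\Fbar_\ell$ for a stable lattice $T\subset V_\ell$. Let $S$ consist of 2 and the primes lying below a place of bad reduction of $X$. We fix embeddings $\Qbar\subset\Qbar_\ell$. Congruences without a modulus are taken modulo the maximal ideal. Frobenius elements $\Fr_v$ are geometric, and the reciprocity map $\rec$ sends uniformizers to them.

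\begin{fact}\label{etale}
$a)$ At a place $v$ not above $S\cup\{\ell\}$ the representation $V_\ell$ is unramified. The characteristic polynomial $P_v$ of $\Fr_v$ is rational and independent of $\ell$, and its complex roots have absolute value $(Nv)^{w/2}$ (\cite{weil2}, 3.3.9).

$b)$ Over a suitable finite extension of $k$, independent of $\ell$, all inertia groups at places not dividing $\ell$ act unipotently on $V_\ell$ (\cite{rs}, Lemma 3.3).

$c)$ At places dividing $\ell$ the representation $V_\ell$ is Hodge--Tate with weights in $[-j,i-j]$, and it is crystalline if $\ell\notin S$ \cite{faltings}. Here the cyclotomic character has weight $-1$.

$d)$ For given $k$, $S$, $i$ and $b$ there are only finitely many possible families $(P_v)$, and hence only finitely many families of semisimplifications $(V_\ell^{\rm ss})$. This is Faltings' finiteness lemma applied to $V_2$ (see \cite{delbour}, \S 3).
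\end{fact}

\begin{fact}\label{fl}
Let $E|\Q_\ell$ be finite and unramified, with $\ell\geq i+2$. Let $A$ be a subquotient killed by $\ell$ of a stable lattice in a crystalline representation of $G_E$ with weights in $[-j,i-j]$.

$a)$ A character of inertia of order dividing $\ell^f-1$ that occurs in $A\otimes\Fbar_\ell$ has the form $\prod_{s=0}^{f-1}\theta_f^{-a_s\ell^s}$ with $a_s\in[-j,i-j]$. Here $\theta_f$ is a fundamental character of level $f$ (\cite{fola}, Th\'eor\`eme 5.3).

$b)$ The upper ramification groups $G_E^u$ act trivially on $A$ for $u>i/(\ell-1)$ (\cite{fontaine}, \cite{abrashkin}). In particular this holds for $G_E^1$, whose image in $G_E^\ab$ is $\rec(1+\ell\calo_E)$.
\end{fact}

\begin{fact}\label{hecke}
(See \cite{schapp}, Chapter 0, and \cite{serreab}, Chapters II and III.) All Hecke characters below are algebraic. A Hecke character of a number field $F$ is a $\Qbar^\times$-valued character $\psi$ of the ideals prime to some modulus, such that $\psi((\alpha))=\prod_\sigma\sigma(\alpha)^{a_\sigma}$ for $\alpha$ congruent to 1 modulo it. The family of integers ${\bf a}=(a_\sigma)$, indexed by the embeddings $\sigma:F\to\Qbar$, is the \emph{type} of $\psi$. The sum $a_\sigma+a_{\iota\sigma}$ is the same for all $\sigma$ and all complex conjugations $\iota\in G_\Q$. It is the \emph{weight} of $\psi$, that is, the exponent $r$ with $|\psi(v)|=(Nv)^{r/2}$.

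There are characters $\psi_\ell:G_F\to\Qbar_\ell^\times$ with $\psi_\ell(\Fr_v)=\psi(v)$. Writing $\psi_\ell(u)$ for $\psi_\ell(\rec(u))$, we have
\begin{equation}\label{localg}
\psi_\ell(u)=\prod_\sigma\sigma(u)^{-a_\sigma}
\end{equation}
for $u\in(\calo_F\otimes\Z_\ell)^\times$ close to 1, and for all $u$ if $\ell$ is prime to the modulus. By a theorem of Tate, every Hodge--Tate $\ell$-adic character of $G_F$ is of the form $\psi_\ell$.
\end{fact}

We also need some group theory. A profinite group \emph{involves} a finite simple group if one of its closed subgroups maps continuously onto it. If an extension or a product involves a given simple group, then so does one of its terms. We say that an irreducible representation over $\Fbar_\ell$ is \emph{of Lie type} if its image involves $\PSL_2(\F_\ell)$.

\begin{fact}\label{lp}
There is an integer $J=J(b)$ with the following property. Let $\ell\geq5$, and consider an irreducible representation of a finite group over $\Fbar_\ell$, of dimension at most $b$. Then either it is of Lie type, or its image has a normal abelian subgroup of order prime to $\ell$ and index at most $J$. This follows from (\cite{lp}, Theorem 0.2): the image has no nontrivial normal $\ell$-subgroup, and every simple group of Lie type in characteristic $\ell\geq 5$ involves $\PSL_2(\F_\ell)$.
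\end{fact}

Part $a)$ of the next lemma is an elementary substitute for Serre's independence theorem \cite{serreind}.

\begin{lem}\label{involve}
$a)$ If $\ell>2\,b!+1$ and $p\neq\ell$, then $\GL_b(\Z_p)$ does not involve $\PSL_2(\F_\ell)$.

\noindent $b)$ A profinite group satisfying a law involves $\PSL_2(\F_\ell)$ for only finitely many $\ell$.
\end{lem}

\begin{proof}
If $a)$ fails, some subgroup $\Delta\subset\GL_b(\F_p)$ maps onto $\PSL_2(\F_\ell)$. Since $\ell>b$, an $\ell$-Sylow subgroup $P\subset\Delta$ is diagonalizable over $\Fbar_p$. Its normalizer permutes its at most $b$ weights, and so induces at most $b!$ automorphisms of $P$. By the Frattini argument this normalizer maps onto the normalizer of an $\ell$-Sylow subgroup of $\PSL_2(\F_\ell)$. The latter induces $(\ell-1)/2>b!$ automorphisms, a contradiction.

For $b)$, the group $\PSL_2(\Z)$ contains free groups of every finite rank, so the law has a nontrivial value there. This value stays nontrivial modulo almost all $\ell$.
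\end{proof}

\section{Hecke characters in cohomology}

In this section we show that the small constituents of cohomology come from Hecke characters. The first proposition follows ideas of Serre; see (\cite{serrepg}, \S 3), (\cite{wint}, \S 3.3) and, for related statements, \cite{lv} and (\cite{ls}, \S 2).

\begin{prop}\label{modl}
There are a finite totally imaginary extension $k'|k$ and a finite set $\Psi$ of Hecke characters of $k'$ such that:
\begin{enumerate}
\item Each $\psi\in\Psi$ has weight $w$, and its type takes values in $[-j,i-j]$. If the type is constant, then $\psi=1$ and $i$ is even.
\item For large $\ell$, each irreducible constituent of the $G_{k'}$-module $\bar V_\ell$ is either of Lie type or equal to $\bar\psi_\ell$ for some $\psi\in\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Note first that a representation of Lie type, restricted to a normal subgroup of index less than $\ell$, is a sum of representations of Lie type. Indeed, its image still involves $\PSL_2(\F_\ell)$, and its irreducible summands are conjugate.

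Let $k_1|k$ be a totally imaginary extension as in Fact \ref{etale} $b)$. Take $\ell\notin S$ unramified in $k_1$, with $\ell\geq5$ and $\ell-1>J!\,i$. Let $W$ be a constituent of $\bar V_\ell$ over $k_1$ which is not of Lie type. Let $\Delta$ be its image and $A\subset\Delta$ the subgroup given by Fact \ref{lp}. The order of $\Delta$ is prime to $\ell$. Hence $W$ is unramified outside $\ell$, and an inertia group above $\ell$ acts through a cyclic group $\langle g\rangle$.

Suppose two characters of this inertia group occurring in $W$ have the same $J!$-th power. Writing them at a common level $f$ as in Fact \ref{fl} $a)$, we get
$$
J!\sum_{s=0}^{f-1}(a_s-a_s')\ell^s\equiv0\pmod{\ell^f-1}.
$$
The left side has absolute value less than $\ell^f-1$. So it vanishes, and the two characters agree. Thus $g$ has the same eigenspaces as $g^{J!}\in A$, and is a polynomial in $g^{J!}$. It follows that $A$ and the images of all inertia groups generate an abelian normal subgroup of $\Delta$. Its fixed field is an unramified extension of $k_1$ of degree at most $J$. The compositum $k_2$ of all such extensions is finite and Galois over $k_1$, by Hermite's theorem. Over $k_2$, and for large $\ell$, every constituent is therefore of Lie type or a character $\theta$ unramified outside $\ell$.

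View such a $\theta$ as a character of the ideals of $k_2$ prime to $\ell$. By Fact \ref{fl} $a)$ and the reciprocity law,
$$
\theta((\alpha))\equiv\prod_\sigma\sigma(\alpha)^{a_\sigma}
$$
for $\alpha$ prime to $\ell$, with $a_\sigma\in[-j,i-j]$. There are finitely many such families $\bf a$. After discarding finitely many $\ell$, each family that occurs does so for infinitely many $\ell$. The right side then equals 1 for every unit $\alpha$, and so defines a character of the group of principal ideals. Its finitely many extensions to all ideals are Hecke characters. One of them reduces to $\theta$, because characters of the class group lift to characteristic 0.

We have obtained a finite set of Hecke characters $\psi$. Again we keep only those occurring for infinitely many $\ell$. For these $P_v(\psi(v))\equiv0$ for infinitely many $\ell$, so $P_v(\psi(v))=0$ and the weight is $w$. If the type is constant, then $2a_\sigma=w$, so $w=0$ and $\psi$ is a character of the class group. We take for $k'$ the Hilbert class field of $k_2$, and compose our characters with the norm.
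\end{proof}

The $\ell$-adic counterpart is simpler.

\begin{prop}\label{ladic}
Let $K|k$ be a Galois extension whose group satisfies a law. Let $\ell$ be any prime and $V$ a subquotient of $V_\ell$. There is a finite extension $F|k$ such that $G_F$ acts on $V^{G_K}\otimes\Qbar_\ell$ by triangular matrices, with diagonal entries $\psi_\ell$ for Hecke characters $\psi$ of $F$ of weight $w$.
\end{prop}

\begin{proof}
The image of $G_k$ in $\GL(V^{G_K})$ satisfies a law, so it is virtually solvable by the Tits alternative \cite{tits}. Choose $F$ so that the image of $G_F$ has connected solvable Zariski closure, and apply the Lie--Kolchin theorem. The diagonal characters are Hodge--Tate, so they come from Hecke characters. Their weight is given by Fact \ref{etale} $a)$.
\end{proof}

\section{Units of norm one}

Fix a subfield $k_0\subset k$ containing no CM field. Put $K_0:=kk_0^\ab$; for $k_0=\Q$ this is $k^\cyc$. For $e\geq1$ let $K_e$ be the maximal Galois extension of $k^\Kum k_0^\ab$ of exponent dividing $e$. Thus $G_{K_e}$ is topologically generated by the $e$-th powers in $G_{K_1}$. Each $K_e$ is Galois over $k$, and its group satisfies a law since $\Gal(K_1|k)$ is metabelian. In this section and the next, $K=K_e$ for some $e\geq0$. Our first goal is:

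\begin{prop}\label{vanish}
Let $\ell$ be any prime and $V$ a subquotient of $V_\ell$. If $i$ is odd, then $V^{G_K}=0$. If $i$ is even, then $G_k$ acts on $V^{G_K}$ through a finite quotient.
\end{prop}

We need two lemmas, which will serve again later. Let $F|k$ be a finite extension, and set
$$
U_\ell:=\ker\left({\rm Norm}:(\calo_F\otimes\Z_\ell)^\times\to(\calo_{k_0}\otimes\Z_\ell)^\times\right).
$$
By class field theory, an element of $G_F$ lifting $\rec(u)$ for some $u\in U_\ell$ fixes $k_0^\ab$. The first lemma moves such elements into $G_K$. It is a variant of the description of $k^\Kum\cap k^\ab$ in (\cite{ls}, \S 4).

\begin{lem}\label{kummer}
There is an integer $D\geq1$, depending only on $F$ and $e$ and equal to $1$ if $e=0$, with the following property. If $g\in G_F$ fixes $k_0^\ab$, then the closed normal subgroup of $G_F$ generated by $g$ contains an element of $G_K$ having the same image as $g^D$ in $G_F^\ab$.
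\end{lem}

\begin{proof}
For $e=0$ take $g$ itself. Let $e\geq1$. The cyclotomic character $\chi:G_F\to\hat\Z^\times$ has open image. So there is $t\in G_F$ such that almost all components of $\chi(t)$ equal $-1$ and none equals 1. Then $\chi(t)-1=d\epsilon$ with an integer $d\geq1$ and $\epsilon\in\hat\Z^\times$. Since $g$ fixes $k^\cyc$, Kummer theory shows that $tgt^{-1}$ and $g^{\chi(t)}$ agree on $k^\Kum$. Both fix $k_0^\ab$. Hence $(g^{\chi(t)}tg^{-1}t^{-1})^{e/\epsilon}$ lies in $G_K$, and we may take $D=de$.
\end{proof}

\begin{lem}\label{units}
Let $\psi$ be a Hecke character of $F$ whose type $\bf a$ is not constant.

\noindent $a)$ The group $\psi_\ell(U_\ell)$ is infinite for every $\ell$.

\noindent $b)$ For large $\ell$ there is $u\in U_\ell$ with $u\equiv1\bmod\ell$ and $\psi_\ell(u)=1+\ell y$, where $y$ is a unit.

\noindent $c)$ If $\bf a$ takes values in an interval of length $i$, then $\bar\psi_\ell(U_\ell)$ has order at least $(\ell-1)/i$ for large $\ell$.
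\end{lem}

\begin{proof}
Let $\Lambda$ be the group of families of integers $\xi=(\xi_\sigma)$ indexed by the embeddings of $F$. Define an integer-valued seminorm on $\Lambda$ by
$$
\|\xi\|:=\max\{\xi_\sigma-\xi_{\sigma'}\ :\ \sigma|_{k_0}=\sigma'|_{k_0}\}.
$$
We claim that $\|{\bf a}\|\neq0$. Otherwise $\bf a$, viewed as a function on $G_\Q$, is right invariant under $G_{k_0}$. It is left invariant under products of two complex conjugations. These products generate a closed normal subgroup, whose fixed field is the compositum $\Q^{\rm cm}$ of all CM fields. So $a_\sigma$ depends only on the restriction of $\sigma$ to $k_0\cap\Q^{\rm cm}$, which is totally real by our assumption on $k_0$. Then $a_\sigma=a_{\iota\sigma}$ is half the weight for every $\sigma$, a contradiction.

By the claim, the linear form $\sum a_\sigma\sigma$ does not vanish on the kernel of the trace $F\to k_0$. Choose $\beta\in\calo_F$ of trace 0 with $y_0:=\sum a_\sigma\sigma(\beta)\neq0$. For large $s$ the element $u=\exp(\ell^s\beta)$ lies in $U_\ell$, and $\psi_\ell(u)=\exp(-\ell^sy_0)$ by \eqref{localg}. This proves $a)$. For large $\ell$ we may take $s=1$, and $y_0$ is an $\ell$-adic unit. This proves $b)$.

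For $c)$, let $\ell$ be unramified in $F$ and prime to the modulus. The embeddings $\sigma$ correspond to the ring homomorphisms $\bar\sigma:\calo_F/\ell\to\Fbar_\ell$. Frobenius permutes them, and so induces an automorphism $\phi$ of $\Lambda$ preserving the seminorm. The map $\xi\mapsto\prod\bar\sigma^{\xi_\sigma}$ identifies $\Lambda/(\ell-\phi)\Lambda$ with the character group of $(\calo_F/\ell)^\times$. Taking Teichm\"uller lifts, we see that $U_\ell$ maps onto the kernel of the norm to $(\calo_{k_0}/\ell)^\times$.

Let $N$ be the order of $\bar\psi_\ell(U_\ell)$. The character attached to $N{\bf a}$ factors through this norm, so
$$
N{\bf a}=(\ell-\phi)\xi+\eta\qquad\text{with }\xi,\eta\in\Lambda,\quad\|\eta\|=0.
$$
As $\|{\bf a}\|\neq0$, we have $\|\xi\|\geq1$. Therefore
$$
Ni\geq N\|{\bf a}\|=\|\ell\xi-\phi\xi\|\geq(\ell-1)\|\xi\|\geq\ell-1.
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
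Assume $V^{G_K}\neq0$ and apply Proposition \ref{ladic}. Each diagonal character $\psi_\ell$ is trivial on $G_F\cap G_K$, so $\psi_\ell(U_\ell)$ is killed by $D$, by Lemma \ref{kummer}. By Lemma \ref{units} $a)$ the type of $\psi$ is constant. Hence $w=0$, the degree $i$ is even, and $\psi$ has finite order.

After enlarging $F$, the action of $G_F$ on $V^{G_K}$ is unipotent. All its Hodge--Tate weights are 0, so by Sen's theorem \cite{sen} the inertia groups above $\ell$ have finite image. Being unipotent, this image is trivial. A nontrivial compact group of unipotent $\ell$-adic matrices has a quotient isomorphic to $\Z_\ell$. But every $\Z_\ell$-extension of $F$ ramifies somewhere above $\ell$. So $G_F$ acts trivially.
\end{proof}

\section{Orbits at a large prime}\label{secorbit}

Take $k'$ and $\Psi$ from Proposition \ref{modl}, and $D$ from Lemma \ref{kummer} with $F=k'$. Put $\Gamma:=G_{k'}$ and $C:=Di$, so that $C=i$ when $e=0$. Consider the closed normal subgroups
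$$
H_\ell:=\{g\in\Gamma\cap G_K\ :\ g\text{ acts trivially on }V_p\text{ for all }p\neq\ell\}
$$
of $\Gamma$. By an \emph{admissible lattice} we mean a $\Gamma$-stable lattice in a quotient of the $\Gamma$-module $V_\ell$. If $T$ is admissible, then every quotient of the $\Gamma$-module $T\otimes\Q_\ell/\Z_\ell$ has the form $T'\otimes\Q_\ell/\Z_\ell$ with $T'$ admissible: take its Tate module for $T'$.

Proposition \ref{modl} concerns only semisimplifications. Accordingly $k'$, $\Psi$, $C$ and every lower bound imposed on $\ell$ in this section depend only on $k$, $k_0$, $e$, $S$, $i$ and the family $(P_v)$. In particular they do not depend on the lattice.

\begin{prop}\label{orbit}
Let $\ell$ be large, and let $T$ be an admissible lattice with $(T/\ell T)^\Gamma=0$. Then every $x\in T\otimes\Q_\ell/\Z_\ell$ of order $\ell^m>1$ satisfies $|H_\ell\, x|\geq\varphi(\ell^m)/C$.
\end{prop}

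We first record what we know about $H_\ell$.

\begin{lem}\label{hl}
Let $\ell$ be large.

\noindent $a)$ If $W$ is a constituent of Lie type of the $\Gamma$-module $\bar V_\ell$, then $\ell$ divides the order of the image of $H_\ell$ in $\GL(W)$.

\noindent $b)$ If $\psi\in\Psi$ and $\psi\neq1$, then $|\bar\psi_\ell(H_\ell)|\geq(\ell-1)/C>1$.

\noindent $c)$ For such $\psi$ there is $g\in H_\ell$ which acts trivially on $T/\ell T$ for all admissible $T$ and satisfies $\psi_\ell(g)=1+\ell y$ with a unit $y$.
\end{lem}

\begin{proof}
The group $\Gamma/H_\ell$ embeds in $\Gal(K|k)\times\prod_{p\neq\ell}\GL_b(\Z_p)$. By Lemma \ref{involve} it does not involve $\PSL_2(\F_\ell)$. So the image of $H_\ell$ in $\GL(W)$ does, which proves $a)$.

Given $u=(u_v)_{v|\ell}\in U_\ell$, lift each $\rec(u_v)$ to an element $g_v$ of an inertia group at $v$. The product of the $g_v$ fixes $k_0^\ab$. It acts trivially on $V_p$ for $p\neq\ell$, because $\ell\notin S$. Lemma \ref{kummer} gives an element $g$ in its closed normal closure with $g\in H_\ell$ and $\psi_\ell(g)=\psi_\ell(u)^D$. As $\bar\psi_\ell(U_\ell)$ is cyclic, $b)$ follows from Lemma \ref{units} $c)$.

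For $c)$, take $u$ as in Lemma \ref{units} $b)$ and choose each $g_v$ in the ramification group $G^1_{k'_v}$. By Fact \ref{fl} $b)$ the $g_v$ act trivially on every $T/\ell T$, and hence so does $g$. Since $\ell\nmid D$, the value $\psi_\ell(u)^D$ has the required form.
\end{proof}

We do not know that a character $\psi_\ell$ with $\psi\in\Psi$ occurs in $V_\ell$. We only have information on eigenvalues, as for the weak abelian direct summands of B\"ockle and Hui \cite{bh}. The next lemma extracts what we need from it.

\begin{lem}\label{regular}
Let $\psi\in\Psi$ and let $\ell$ be large. There is $t\in\Gamma$ whose action on $V_\ell\otimes\psi_\ell^{-1}$ has finite order prime to $\ell$ and the following property. If $g\in\Gamma$ acts trivially on $\bar V_\ell$ and $\bar\psi_\ell(g)=1$, then every eigenvalue of $tg$ on $V_\ell\otimes\psi_\ell^{-1}$ that is congruent to $1$ is equal to $1$.
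\end{lem}

\begin{proof}
Let $\mu$ be the smallest multiplicity of $\psi(v)$ as a root of $P_v$, for $v$ a place of $k'$ not above $S$. Suppose it is attained at $v_0$. By Chebotarev's theorem and continuity, every element of $\Gamma$ has the eigenvalue 1 on $V_\ell\otimes\psi_\ell^{-1}$ with multiplicity at least $\mu$. For large $\ell$, exactly $\mu$ eigenvalues of $\Fr_{v_0}$ are congruent to 1.

Let $t$ be the prime-to-$\ell$ component of $\Fr_{v_0}$ in the procyclic group it generates. It acts with finite order prime to $\ell$. The characteristic polynomials of $\Fr_{v_0}$, $t$ and $tg$ are congruent. So exactly $\mu$ eigenvalues of $tg$ are congruent to 1, and at least $\mu$ are equal to 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
Put $H=H_\ell$ and $\bar T=T\otimes\Fbar_\ell$. We view $x$ as an element of $T/\ell^mT$ with nonzero image $\bar x\in T/\ell T$.

\smallskip
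\noindent\emph{Step 1: $|H\bar x|\geq(\ell-1)/C$.} Let $P$ be the subgroup generated by the elements of $\ell$-power order in the image of $H$ in $\GL(\bar T)$. If one of these elements moves $\bar x$, then $|H\bar x|\geq\ell$. Otherwise $\bar x$ lies in the $\Gamma$-submodule $\bar T^P$, on which $H$ acts through a group of order prime to $\ell$. By Lemma \ref{hl} $a)$, no constituent of $\bar T^P$ is of Lie type. So by Maschke's theorem $\bar T^P$ is a direct sum of eigenspaces for $H$, with characters $\bar\psi_\ell|_H$ where $\psi\in\Psi$.

The eigenspace of the trivial character is $\Gamma$-stable. By Lemma \ref{hl} $b)$ an irreducible submodule of it would be the trivial $\Gamma$-module, which we have excluded. Thus only characters with $\psi\neq1$ occur. Projecting $\bar x$ to an eigenspace in which its component is nonzero, we conclude by Lemma \ref{hl} $b)$.

\smallskip
\noindent\emph{Step 2: some $g\in H$ acts on $T$ as $1+\ell Y_g$, with $Y_g\in{\rm End}(T)$ and $Y_g\bar x\neq0$.} Consider the common kernel in $\bar T$ of the $Y_g$, for all $g\in H$ acting trivially on $T/\ell T$. It is $\Gamma$-stable since $H$ is normal. We assume that it contains an irreducible submodule $W$ and derive a contradiction.

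Suppose first that $W$ is of Lie type. By Lemma \ref{hl} $a)$ some $h\in H$ is unipotent on $\bar T$ and nontrivial on $W$. Write $h=1+A$ on $T$. Then $A^b\equiv0\bmod\ell$, so $A^\ell\equiv0\bmod\ell^2$ once $\ell\geq2b$. The binomial formula gives
$$
h^\ell\equiv1+\ell\,(1+A\,q(A))\,A\pmod{\ell^2}
$$
for an integral polynomial $q$. The factor $1+A\,q(A)$ is invertible and $AW\neq0$. So $Y_{h^\ell}$ does not kill $W$, a contradiction.

Otherwise $W$ is given by $\bar\psi_\ell$, and $\psi\neq1$ by the assumption on $T$. Take $g$ and $y$ from Lemma \ref{hl} $c)$, and $t$ from Lemma \ref{regular}. Let $T'$ be the twist of $T$ by $\psi_\ell^{-1}$, over the integers of a finite extension of $\Q_\ell$. We have $T'=T_1\oplus T_2$, where $t=1$ on $T_1$ and $t-1$ is invertible on $T_2$. On $T'$ the element $g$ acts as $1+\ell Y$ with $Y\equiv Y_g-y$. In block form, the action of $tg-1$ is
$$
B=\begin{pmatrix}\ell Y_{11}&\ell Y_{12}\\ \ell\,tY_{21}&t-1+\ell\,tY_{22}\end{pmatrix}.
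$$
Let $r$ be the rank of $T_1$ and $z$ a variable. Dividing the first $r$ rows by $\ell$, we find
$$
\ell^{-r}\det(B-\ell z)\equiv\det(Y_{11}-z)\,\det(t-1\,|\,T_2).
$$
On the other hand, exactly $r$ eigenvalues of $B$ are nonunits, and by Lemma \ref{regular} these are zero. So the left side is congruent to a unit times $z^r$. Hence $Y_{11}$ is nilpotent on $T_1\otimes\Fbar_\ell$.

Now $W$ gives a line in $T'\otimes\Fbar_\ell$ fixed pointwise by $\Gamma$, and this line lies in $T_1\otimes\Fbar_\ell$. Since $Y_g$ kills $W$, the operator $Y$ acts on the line by the nonzero scalar $-y$. So does $Y_{11}$, which contradicts its nilpotence.

\smallskip
\noindent\emph{Step 3.} For $m=1$ we are done by Step 1. Let $m\geq2$ and take $g$ as in Step 2. As $\ell$ is odd, $g^{\ell^{m-2}}\equiv1+\ell^{m-1}Y_g\bmod\ell^m$, and this element moves $x$. So the orbit of $x$ under $g$ has $\ell^{m-1}$ elements. Since $g$ fixes $\bar x$, we obtain $|Hx|\geq\ell^{m-1}|H\bar x|\geq\varphi(\ell^m)/C$.
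\end{proof}

For odd $i$ the assumption $(T/\ell T)^\Gamma=0$ holds automatically when $\ell$ is large, by Proposition \ref{modl} and Lemma \ref{hl} $b)$. For even $i$ it holds after dividing once by the invariants:

\begin{lem}\label{once}
Let $\ell$ be large, let $T$ be admissible, and put $A=T\otimes\Q_\ell/\Z_\ell$. Then $(A/A^\Gamma)^\Gamma=0$.
\end{lem}

\begin{proof}
Suppose $x\in A$ has $\Gamma$-invariant image of order $\ell$ in $A/A^\Gamma$. Then $\eta(g):=gx-x$ defines a homomorphism $\Gamma\to A^\Gamma$ killed by $\ell$. Let $\ell^m$ be the order of $x$, and put $x'=(x,1)\in A\oplus\Z/\ell^m\Z$, with trivial action on the second summand. The subgroups $\Z x'$ and $\eta(\Gamma)$ meet trivially, and $\ell x'$ is invariant. So
$$
(\Z x'\oplus\eta(\Gamma))/\Z\ell x'
$$
is a $\Gamma$-module killed by $\ell$, in which $gx'=x'+\eta(g)$. It is a subquotient of the lattice $T\oplus\Z_\ell$. By Fact \ref{fl} $b)$, the map $\eta$ kills $\rec(1+\ell\calo_{k'_v})$ for $v|\ell$, and hence is unramified at $v$.

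At the finitely many places $v$ above $S$, the map $\eta$ is unramified as soon as $\ell\nmid Nv(Nv-1)$. It is unramified at all other places. If moreover $\ell$ does not divide the class number of $k'$, then $\eta=0$. Thus $x\in A^\Gamma$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{odd}, \ref{even} and \ref{big}]
Enlarging $K$ can only shorten orbits. So it suffices to prove the inequalities for $K=K_e$, with $C^{\omega(n)}$ in the denominator and $C$ as in Section \ref{secorbit}.

Let $M$ be a quotient of $\Het^i(\Xbar,\Q/\Z(j))$. The latter group contains the divisible group $\bigoplus_\ell\Het^i(\Xbar,\Z_\ell(j))\otimes\Q_\ell/\Z_\ell$ with index $\tau$. Hence $\tau M=\bigoplus_\ell M_\ell$ with $M_\ell=T_\ell\otimes\Q_\ell/\Z_\ell$, where $T_\ell$ is a $G_k$-stable lattice in a quotient of $V_\ell$.

Let $\Sigma$ be the finite set of primes which divide $\tau$, or are at most $C$, or are not large enough for Section \ref{secorbit}. Put
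$$
e':=\max(e,1)\prod_{\ell\in\Sigma}|\GL_b(\Z/\ell^2\Z)|,\qquad H:=G_{K_{e'}}\subset G_K.
$$
Then $H$ acts trivially on $T_\ell/\ell^2T_\ell$ for $\ell\in\Sigma$. Define $N=\bigoplus N_\ell$, where $N_\ell=M_\ell^H$ for $\ell\in\Sigma$ and $N_\ell=M_\ell^\Gamma$ otherwise. Let $f$ be the multiplicative function given for $m\geq1$ by
$$
f(\ell^m)=\ell^m\quad(\ell\in\Sigma),\qquad f(\ell^m)=\varphi(\ell^m)/C\quad(\ell\notin\Sigma).
$$
Then $f(n)\geq\varphi(n)/C^{\omega(n)}$, and $f$ is nondecreasing with respect to divisibility. We claim that
\begin{equation}\label{claim}
[K(x):K]\geq f(n')\quad\text{if $\tau x$ has order $n'$ modulo $N$.}
\end{equation}

Write $\tau x=\sum y_\ell$ with $y_\ell\in M_\ell$, and let $\ell^{m_\ell}$ be the order of $y_\ell$ modulo $N_\ell$. The image of $H$ in $\prod_{\ell\in\Sigma}\GL(T_\ell)$ is the product of its projections, because these are pro-$\ell$ groups for distinct $\ell$. For $\ell\notin\Sigma$ the group $H_\ell$ moves only the $\ell$-component. Hence
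$$
[K(x):K]\geq|G_K\cdot\tau x|\geq\prod_{\ell\in\Sigma}|Hy_\ell|\ \prod_{\ell\notin\Sigma}|H_\ell\, y_\ell|.
$$
For $\ell\notin\Sigma$, Lemma \ref{once} allows us to apply Proposition \ref{orbit} to $M_\ell/N_\ell$. This gives $|H_\ell\, y_\ell|\geq f(\ell^{m_\ell})$. For $\ell\in\Sigma$ the orbit $Hy_\ell$ has cardinality $\ell^r$ for some $r$, and $g^{\ell^r}$ fixes $y_\ell$ for every $g\in H$. As $g\equiv1\bmod\ell^2$, the operator $g^{\ell^r}-1$ is $\ell^r(g-1)$ times an automorphism of $T_\ell$ commuting with $g$. So $\ell^ry_\ell\in N_\ell$, that is, $r\geq m_\ell$. This proves \eqref{claim}.

\smallskip
\noindent\emph{Even degree.} For $\ell\in\Sigma$ the image of $(T_\ell\otimes\Q_\ell)^H$ has finite index in $N_\ell$. By Proposition \ref{vanish} for the field $K_{e'}$, an open subgroup of $G_k$ therefore fixes $N_\ell$. The other $N_\ell$ are fixed by $\Gamma$. So $N\subset M^{G_F}$ for some finite $F|k$. The order $n$ of $x$ modulo $M^{G_F}$ divides $\tau n'$. Hence $f(n)\leq\tau f(n')$, and \eqref{claim} gives the inequality with $c=1/\tau$.

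For any of the fields $K$ in the theorems, it follows that the image of $M^{G_K}$ in $M/M^{G_F}$ has bounded exponent, and so is finite. Thus the subgroup of $G_k$ fixing $M^{G_K}$ pointwise is open. It contains $G_K$, and we take its fixed field for $F_0$.

\smallskip
\noindent\emph{Odd degree.} Here $N_\ell=0$ for $\ell\notin\Sigma$, as noted before Lemma \ref{once}. Let $\ell\in\Sigma$. Since $H$ is normal in $G_k$, the $H$-module $V_\ell^{\rm ss}$ is semisimple. It has no nonzero invariants by Proposition \ref{vanish}. By the density theorem for semisimple modules, some $\alpha\in\Q_\ell[H]$ of augmentation 1 kills $V_\ell^{\rm ss}$. Then $\alpha^b$ kills $V_\ell$. Choose $s_\ell$ with $\ell^{s_\ell}\alpha^b\in\Z_\ell[H]$. This element kills $M_\ell$ and acts on $N_\ell$ as $\ell^{s_\ell}$. So $N$ is killed by $\delta:=\prod_{\ell\in\Sigma}\ell^{s_\ell}$. The order of $x$ divides $\tau\delta n'$, and \eqref{claim} gives the inequality with $c=1/(\tau\delta)$.

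Finally, $C$, $\Sigma$, $H$ and $\delta$ were chosen in terms of $k$, $k_0$, $e$, $S$, $i$, $\tau$ and the family $(V_\ell^{\rm ss})$ alone. The asserted uniformity follows from Fact \ref{etale} $d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
For fixed $C$ and $\varepsilon>0$, the quotient $\varphi(n)/C^{\omega(n)}$ is bounded below by a positive multiple of $n^{1-\varepsilon}$. So a class of degree at most $d$ has order $O(d^{1+\varepsilon})$ for every $\varepsilon>0$. There are at most $\tau n^b$ classes killed by $n$. Both assertions follow, since the exponent of a finite abelian group is the order of one of its elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Clearly (1) implies (2).

Assume (3). To prove (1) we may replace $k$ by $F$ and $K$ by $FK$. Proposition \ref{ladic} then gives $V_\ell^{G_K}=0$ for all $\ell$. For large $\ell$ the group $\Het^i(\Xbar,\Z/\ell\Z(j))$ is the reduction of a lattice in $V_\ell$. Suppose it has nonzero $G_K$-invariants. After tensoring with $\Fbar_\ell$ they contain an irreducible $G_{k'}$-module, which is not of Lie type by Lemma \ref{involve} $b)$. By Proposition \ref{modl}, some $\bar\psi_\ell$ with $\psi\in\Psi$ is then trivial on $G_{k'K}$. As $\Psi$ is finite, (3) allows this for only finitely many $\ell$. These two vanishing statements imply (1), by (\cite{rs}, Proposition 2.1).

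Assume (2), and let $\psi$ be a Hecke character of $F$ of odd weight. Its type is induced from a CM subfield of $F$. After adding a constant it becomes a sum of an odd number $a$ of CM types. Over a finite extension, each CM type is the type of a Hecke character occurring in $H^1$ of a CM abelian variety (see \cite{schapp}, Chapter I, \S 4). Two Hecke characters of the same type agree over a finite extension. By the K\"unneth formula we thus find a finite $F'|F$, a CM abelian variety $A$ over $F'$ and an integer $r$ such that $\psi_\ell|_{G_{F'}}$ is a subrepresentation of $\Het^a(\bar A,\Qbar_\ell(r))$ for all $\ell$.

If $\psi_\ell$ is trivial on $G_{FK}$, then $\Het^a(\bar A,\Q_\ell)$ has nonzero $G_{F'K}$-invariants, contrary to (2). If $\bar\psi_\ell$ is trivial on $G_{FK}$, then reducing a primitive eigenvector shows that $\Het^a(\bar A,\Z/\ell\Z)$ has nonzero $G_{F'K}$-invariants. This group is the $\ell$-torsion of $\Het^a(\bar A,\Q/\Z)$, so by (2) this happens for only finitely many $\ell$.
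\end{proof}

\begin{remas}\label{sharp}
1. \emph{The bounds are optimal.} Let $k$ be arbitrary and $K=k^\cyc$. Let $E$ be the curve $y^2=x^3-x$, and $X=E^g$ with $g\geq i$. Suppose all prime factors of $n$ are congruent to 1 modulo $4i$. Complex multiplication by $\Z[\sqrt{-1}]$ splits $\Het^1(\bar E,\Z/n\Z)$ into two cyclic groups of order $n$, on which $G_K$ acts by characters $\theta$ and $\theta^{-1}$. The external product of $i$ copies of a generator of the first group is a class $x$ of order $n$, on which $G_K$ acts by $\theta^i$. So
$$
[K(x):K]\leq\big|\big((\Z/n\Z)^\times\big)^i\big|=\varphi(n)/i^{\omega(n)}.
$$
Theorem \ref{odd} for $E$ shows that $\theta^i$ modulo $\ell$ is nontrivial on $G_{FK}$, for fixed finite $F|k$ and large $\ell$. So if the prime factors of $n$ are large, $x$ still has order $n$ modulo the classes fixed by $G_F$. Hence Theorem \ref{even} is optimal too. Finally, the field cut out by $\theta$ has degree at most $n$ over $K$, and all $n^b$ classes killed by $n$ are defined over it. So the exponent in Corollary \ref{degree} is optimal.

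\smallskip
\noindent 2. \emph{The restrictions in Theorem \ref{big} are needed.} If $\sqrt{-1}\in k$, then $\theta$ extends to $G_k$ and takes square values on $G_{k^\Kum}$. So for $i=1$ one cannot take $C<2$ in part $b)$. If $k_0$ contains a CM field, it has a Hecke character of weight 1, and condition (3) of Theorem \ref{crit} fails for $k_0^\ab|k_0$. Then even finiteness fails over $kk_0^\ab$ for some finite $k|k_0$.
\end{remas}

\begin{rema}
In odd degree the inequalities remain true when $k$ is any finitely generated field of characteristic 0, with $k_0$ a number field and constants depending on $X$. Spread $X$ out to a smooth proper family over a smooth $k_0$-variety, and choose a closed point with residue field $\kappa$. Local parameters embed $k$ in $L=\kappa((t_1))\cdots((t_d))$. Let $G_\kappa$ act on $\bar L$ fixing a compatible system of roots of the $t_s$. This gives a map $G_\kappa\to G_k$, through which the cohomology of $\Xbar$ becomes that of the special fibre. Every element of $L^\times$ is the product of a constant, a monomial and an element having roots of all orders in $L$. So our map sends the group $G_{K_e}$ formed over $\kappa$ into the one formed over $k$, and the number field case applies.
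\end{rema}

\end{document}
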